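\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Uniformly Lipschitzian mappings without fixed points]{Uniformly Lipschitzian mappings without fixed points in a nearly uniformly convex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the fixed point theory of nonexpansive mappings extends to uniformly $k$-Lipschitzian mappings with $k$ close to $1$, and we obtain two negative answers. First, for every $k>1$, the space $(\sum_n\ell_1^n)_{\ell_2}$ contains a weakly compact convex set with a fixed point free uniformly $k$-Lipschitzian self-mapping. Thus the Goebel--Kirk theorem does not extend from uniformly convex to nearly uniformly convex spaces, and asymptotic regularity cannot be removed from the theorems based on Bynum's coefficient or on the Opial modulus. Second, for every $k>1$, we construct a uniformly $k$-Lipschitzian self-mapping of a bounded closed convex subset of $L_1$ which has no approximate fixed point sequence.
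\end{abstract}

\keywords{uniformly Lipschitzian mapping, stability of the fixed point property, nearly uniformly convex space, asymptotic regularity, minimal displacement}
\subjclass[2020]{47H10, 47H09, 46B20}

\maketitle

\section{Introduction}

Let $C$ be a nonempty bounded closed convex subset of a real Banach space $X$. A mapping $T:C\to C$ is uniformly $k$-Lipschitzian if $\|T^Nx-T^Ny\|\le k\|x-y\|$ for all $x,y\in C$ and $N\ge1$. It is asymptotically regular if $\|T^{N+1}x-T^Nx\|\to0$ for every $x\in C$. A uniformly $k$-Lipschitzian mapping is nonexpansive for the equivalent metric $\sup_{N\ge0}\|T^Nx-T^Ny\|$. Hence the constant
$$
\gamma(X)=\inf\left\{k\ge1:\begin{array}{l}\text{some such set $C\subset X$ has a fixed point free}\\ \text{uniformly $k$-Lipschitzian self-mapping}\end{array}\right\}
$$
measures the stability of the fixed point property under nonlinear changes of the metric.

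Goebel and Kirk \cite{GK73} proved that $\gamma(X)>1$ if $X$ is uniformly convex. Lifshitz \cite{Lif} improved their estimate, and Casini and Maluta \cite{CM} extended the result to spaces with uniform normal structure. The exact value $\gamma(\ell_2)=\pi/2$ was found very recently \cite{Ma}. On the other hand, James' distortion theorem gives $\gamma(X)=1$ whenever $X$ contains $\ell_1$ (see \cite{DLT}). Examples of this kind live on sets which are not weakly compact.

For asymptotically regular mappings, conditions on weakly convergent sequences suffice. Such a mapping has a fixed point if $C$ is weakly compact and $k<\sqrt{WCS(X)}$ \cite{DB}, where $WCS(X)$ is Bynum's weakly convergent sequence coefficient \cite{By}. Related theorems, some of them in terms of the Opial modulus, are in \cite{DBX,BKR,Wi}. For asymptotically nonexpansive mappings, that is, when the Lipschitz constants of $T^N$ have upper limit at most $1$, Xu \cite{Xu} showed that no regularity assumption is needed if $X$ is nearly uniformly convex in the sense of Huff \cite{Hu}. These results leave the following question open. Does near uniform convexity, or the inequality $WCS(X)>1$ in a reflexive space, imply $\gamma(X)>1$? A counterexample cannot come from a mapping which is nonexpansive for an equivalent norm, since every reflexive space has the fixed point property by the recent preprint \cite{OA}.

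In Section \ref{main} we answer the question in the negative. We consider Day's space \cite{Day}
$$
\mathcal D=\Big(\sum_{n\ge1}\ell_1^n\Big)_{\ell_2}.
$$
It is reflexive, and $\limsup\|x_n+x\|^2=\limsup\|x_n\|^2+\|x\|^2$ for every $x$ and every weakly null sequence $(x_n)$. In particular, $\mathcal D$ is nearly uniformly convex, it has the Opial modulus of Hilbert space, and $WCS(\mathcal D)=\sqrt2$. Our main result is that, nevertheless,
$$
\gamma(\mathcal D)=1.
$$

Section \ref{afp} concerns the minimal displacement $\inf_{x\in C}\|x-Tx\|$, which is zero for every nonexpansive mapping. It can be positive for uniformly Lipschitzian mappings with a large constant, by the theorem of Benyamini and Sternfeld \cite{BS}. It can also be positive for mappings with Lipschitz constant close to $1$, by the theorem of Lin and Sternfeld \cite{LS}, which gives no control of the iterates. We show that in $L_1$ it can be positive for uniformly $k$-Lipschitzian mappings, for every $k>1$.

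As in Baillon's example (see \cite{GK90}), our mappings consist of a retraction followed by an isometry. We also use the classical embedding of a function by its subgraph, which underlies Alspach's example \cite{Al}, and the device of pushing fixed points to infinity inside a bounded set, known from \cite{BS,LS}. The main new point is that a set of probability vectors with an entropy constraint, suitably embedded, is a retract of its convex hull with Lipschitz constant close to $1$.

\section{The constant $\gamma$ in a nearly uniformly convex space}\label{main}

Our goal here is the equality $\gamma(\mathcal D)=1$. We shall construct a complete bounded metric space $Y$ with a fixed point free isometry, and almost nonexpansive mappings $J:Y\to\mathcal D$ and $R:\conv J(Y)\to Y$ such that $RJ$ is the identity. Four lemmas come first.

Fix $\eps\in(0,1/100)$. The letter $c$ denotes absolute constants. All random variables take finitely many values, and a \emph{density} is a random variable $p\ge0$ with $\E p=1$. For $x\in\RR^n$ we write $|x|$, $\|x\|$ and $\|x\|_\infty$ for the $\ell_1$, Euclidean and maximum norms. We put $\Delta_n=\{x\in\RR^n_+:|x|=1\}$, $e=(1,0,\dots,0)$ and $\chi(s)=\min\{1,s^+\}$.

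A \emph{profile} is a nonincreasing function $G:\RR\to[0,1]$ which equals $1$ on $(-\infty,0]$ and has finite \emph{mass} $\int G=\int_0^\infty G(u)\,du$. We regard profiles as elements of $L_1(0,\infty)$. For $x\ge0$ let $G_0(x)$ be the indicator function of $(-\infty,x]$. For $\delta>0$ let $G_\delta(x)$ be obtained by averaging $G_0(x)$ over each interval $(l\delta,(l+1)\delta]$. These profiles have mass $x$ and increase with $x$. For $x,x'\ge0$ and a random variable $\xi\ge0$ we have
\begin{equation}\label{G}
\begin{gathered}
\|G_\delta(x)-G_\delta(x')\|_1=|x-x'|,\qquad \|G_\delta(x)-G_0(x)\|_1\le\delta,\\
\|\E G_0(\xi)-G_0(x)\|_1=\E|\xi-x|.
\end{gathered}
\end{equation}
We apply $G_\delta$ to vectors coordinatewise, and the norm of a vector of profiles is the sum of their $L_1$-norms.

The following modifications of the mass allow us to disregard events of small probability. For a profile $F$ and $\delta\ge0$ put
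\begin{align*}
L_\delta F&=\int_0^\infty\big(F(u)-\eps(1-F(u-\delta))\big)^+du,\qquad N_\delta F=\int F-L_\delta F,\\
U_\delta F&=\int_0^\infty\min\{1,F(u)+\eps F(u+\delta)\}\,du.
\end{align*}

\begin{lem}\label{profile}
Let $F,F'$ be profiles and $\delta,\delta'\ge0$.
\begin{enumerate}
\item[(a)] $L_\delta F\le\int F\le U_\delta F\le(1+\eps)\int F$. The first two inequalities are equalities if the interval $\{0<F<1\}$ has length at most $\delta$.
\item[(b)] $|U_\delta F-U_\delta F'|\le(1+\eps)\|F-F'\|_1$ and
$$|L_\delta F-L_{\delta'}F'|+|N_\delta F-N_{\delta'}F'|\le(1+2\eps)\|F-F'\|_1+2\eps|\delta-\delta'|.$$
\item[(c)] Let $F=\E G$, where $G$ is a random profile with mass $\xi$. For every density $p\le1+\eps$,
$$L_\delta F-\delta\,\E(p-1)^+\le\E[p\xi]\le U_\delta F+\delta\,\E(p-1)^+.$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) and the first inequality in (b) are immediate. Put $v(u)=\eps(1-F(u-\delta))$, and define $v'$ similarly from $F'$ and $\delta'$. The integrands of $L_\delta F$ and $N_\delta F$ are $(F-v)^+$ and $\min\{F,v\}$. For fixed $v$ they are nondecreasing in $F$ and add up to $F$, and each of them is $1$-Lipschitz in $v$. Since $\|v-v'\|_1\le\eps\|F-F'\|_1+\eps|\delta-\delta'|$, we get (b).

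For (c), put $g=(p-1)^+\le\eps$. Then
\begin{align*}
F(u)-\E[pG(u)]&\le\E[g(1-G(u))]\le v(u)+\E[g(G(u-\delta)-G(u))],\\
\E[pG(u)]-F(u)&\le\E[gG(u)]\le\eps F(u+\delta)+\E[g(G(u)-G(u+\delta))].
\end{align*}
The last term of each line is nonnegative and has integral at most $\delta\,\E g$. As $0\le\E[pG(u)]\le1$, integration gives (c).
\end{proof}

\begin{lem}\label{trunc}
Let $\xi\ge0$ be a random variable. Let $\psi$ be continuous on $[0,\infty)$, with $\psi'(u)=\log(u+u_0)+\mathrm{const}$ for some $u_0\ge0$. There is $q\ge0$ such that $v=\E\min\{\xi,q\}$ satisfies $v\ge\E[p\xi]$ for some density $p\le1+\eps/4$, and
$$\E\psi(\min\{\xi,q\})\le\psi(v)+\frac2\eps\,\E|\xi-x|\qquad\text{for every }x\ge0.$$
\end{lem}

\begin{proof}
Let $\theta=\eps/(4+\eps)$ and choose $q\ge0$ with $\PP(\xi\ge q)\ge\theta$ and $\PP(\xi\le q)\ge1-\theta$. The normalized indicator of $\{\xi\le q\}$ is the required density. The case $q=0$ is trivial, so assume $q>0$. Then $v\ge\theta q>0$. For $0\le y\le q$ we have
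$$\psi(y)-\psi(v)-\psi'(v)(y-v)\le\int_v^y\log\frac uv\,du\le\frac1\eps|y-v|.$$
Indeed, the integral is at most $(y-v)\log(1/\theta)$ if $y\ge v$, and at most $v-y$ otherwise. Now take $y=\min\{\xi,q\}$ and use $\E|y-v|\le2\,\E|y-\min\{x,q\}|\le2\,\E|\xi-x|$.
\end{proof}

Next we describe how to put back the mass removed by $L_\delta$. Given $x\in\RR^n_+$ and $\beta\ge0$, let $s=\min\{\beta/\eps,\|x\|_\infty/2\}$. Let $W(\alpha)=(x(\alpha)-u)^+$, where $u\in[0,\|x\|_\infty]$ is chosen so that $|W|=s$. Note that $u\ge\|x\|_\infty-s$. Define
$$A(x,\beta)=x+\eps W+(\beta-\eps s)e.$$
This vector has $\ell_1$-norm $|x|+\beta$, and its coordinates are nondecreasing in $\beta$. If $\beta$ is fixed and $x$ is replaced by $x'$, then $|s-s'|\le|x-x'|/2$. Comparing both $W$ and $W'$ with $(x'-u)^+$ gives $|W-W'|\le2|x-x'|+|s-s'|$. Hence
\begin{equation}\label{A}
|A(x,\beta)-A(x',\beta')|\le(1+3\eps)|x-x'|+|\beta-\beta'|.
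\end{equation}

We measure the concentration of $x\in\RR^n_+$ by a smoothed negative entropy:
$$\lambda(u)=\log(1+nu),\qquad\varphi(u)=\int_0^u\lambda,\qquad H(x)=\sum_{\alpha=1}^n\varphi(x(\alpha)).$$
The function $H$ is convex and symmetric. On $\Delta_n$ it is smallest at the uniform vector and largest at $e$, and the difference of these two values is
\begin{equation}\label{range}
(1+1/n)\log(n+1)-2\log2\ge\log(n/4).
\end{equation}

\begin{lem}\label{entropy}
Let $x\in\RR^n_+$, $\beta=1-|x|\ge0$ and $z=A(x,\beta)$. Let $m$ be a random point of $\Delta_n$ and let $\eta\in[0,1]$.
\begin{enumerate}
\item[(a)] If $x(\alpha)\le\E m(\alpha)+\eta/n$ for all $\alpha$, then
$$H(z)\ge\E H(m)-n\big(\E\|m-\E m\|^2+3\eta+4\beta^2/\eps\big).$$
\item[(b)] If $|m-x|\le\varrho$ always, and $x(\alpha)\le\E[p\,m(\alpha)]+\eta/n$ for all $\alpha$ and all densities $p\le1+\eps/4$, then
$$H(z)\ge\E H(m)-8\varrho/\eps-3n\eta.$$
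\item[(c)] $H((1-s)z+se)\ge H(z)-1$ for all $s\in[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu=\|x\|_\infty$.

(a) As $\varphi''\le n$, we have $\E H(m)\le H(\E m)+n\E\|m-\E m\|^2$. Moreover $|(\E m-x)^+|\le\beta+\eta$, so
$$H(\E m)-H(x)\le(\beta+\eta)\lambda(\mu+\beta+\eta)\le\beta\lambda(\mu)+3n\eta+2n\beta^2.$$
It remains to see that $H(z)-H(x)\ge\beta\lambda(\mu)-2n\beta^2/\eps$. If $\beta\le\eps\mu/2$, this holds because mass is added only to coordinates of size at least $\mu-\beta/\eps$. Otherwise the right-hand side is negative.

(b) We may assume $\varrho\le2$. Put $\lambda^*=\lambda(\mu+\varrho)\le3n$. Apply Lemma \ref{trunc} with $\xi=m(\alpha)\le\mu+\varrho$ and $\psi=\varphi$. Then $x(\alpha)\le v+\eta/n$, and so
$$\varphi(\xi)\le\varphi(\min\{\xi,q\})+\lambda^*(\xi-q)^+,\qquad\varphi(v)\le\varphi(x(\alpha))+\lambda^*(v-x(\alpha)+\eta/n).$$
Taking expectations and summing over $\alpha$, we obtain
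$$\E H(m)\le H(x)+\lambda^*\beta+3n\eta+2\varrho/\eps.$$
It remains to show that $H(z)-H(x)\ge\lambda^*\beta-6\varrho/\eps$. Note that $\beta\le\varrho$. With $\beta_1=\min\{\beta,\eps\mu/2\}$ and $\beta_2=\beta-\beta_1$, the definition of $A$ gives
$$H(z)-H(x)\ge\beta_1\lambda(\mu/2)+\varphi(\beta_2).$$
If $\mu\ge2\varrho/\eps$, then $\beta_1=\beta$ and $\lambda^*-\lambda(\mu/2)\le\log3$, which suffices. Otherwise $\lambda^*\le\lambda(\varrho')$, where $\varrho'=3\varrho/\eps$. In this case we use $\beta_1\lambda(\mu/2)\ge\varphi(\beta_1)$ and
$$\beta_i\lambda(\varrho')-\varphi(\beta_i)\le\int_0^{\varrho'}\log\frac{\varrho'}u\,du=\varrho'\qquad(i=1,2).$$

(c) The function $\varphi$ is superadditive and $\varphi(su)\ge s\varphi(u)+su\log s$. Thus the left-hand side is at least $(1-s)H(z)+sH(e)-\log2$.
\end{proof}

The last lemma provides a function on a bounded subset of $\ell_2$ which can always be increased. Let $a=(2^{-l})_{l\ge1}$ and
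$$B=\{b\in\ell_2:b\ge0,\ \|b\|\le1/\eps\},\qquad B'=\{b\in\ell_2:b\ge0,\ \|b\|\le1/\eps+2\}.$$

\begin{lem}\label{clock}
There is a $C^1$ function $t:\ell_2\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] The function $2^{-t}$ is $c$-Lipschitz. For every $s$, the gradient $\nabla t$ is bounded and Lipschitz on $\{t\le s\}$, and $\langle\nabla t(b),a\rangle$ has a positive lower bound on $\{b\ge0:t(b)\le s\}$.
\item[(b)] If $b,b'\ge0$ and $b'(l)\ge\min\{b(l),2\}$ for all $l>t(b)$, then $t(b')\ge t(b)$.
\item[(c)] There is a $(1+c\eps)$-Lipschitz retraction $\Pi:B'\to B$ with $t(\Pi b)\ge t(b)$.
\item[(d)] There is a $c$-Lipschitz mapping $\nu=(\nu_l)_{l\ge0}$ from $B$ to the nonnegative unit vectors of $\ell_2$ such that $\nu_l(b)=0$ whenever $l+3<t(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a nondecreasing $C^2$ function $\omega$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Fix an even $C^2$ function $g$ which equals $u^2$ on $[0,1]$, is nondecreasing on $[0,\infty)$ and is constant on $[2,\infty)$. Put
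$$\Theta(s,b)=2^{-s}+\sum_{l\ge1}\omega(l-s)\,g(b(l)+2^{-l}).$$
This function has a Lipschitz derivative on $[0,\infty)\times\ell_2$, and there $2^{-s}\log2\le-\partial_s\Theta\le c$. Also $\Theta(0,b)\ge1$ and $\Theta(s,b)\to0$ as $s\to\infty$. Let $t(b)$ be the unique solution of $\Theta(t(b),b)=1$.

By the implicit function theorem, $\nabla t=-\nabla_b\Theta/\partial_s\Theta$. The defining equation gives
\begin{equation}\label{tail}
\sum_{l\ge t(b)+1}(b(l)+2^{-l})^2<1,
\end{equation}
and at most one further index has nonzero weight. Hence $\|\nabla_b\Theta\|\le c$ at $(t(b),b)$, so $\|\nabla t\|\le c\,2^t$. If $b\ge0$, all coordinates of $\nabla_b\Theta$ are nonnegative, and the one with index $l=\lceil t(b)\rceil+1$ is at least $2^{1-l}$. This proves (a). In the situation of (b) we have $\Theta(t(b),b')\ge1$, which proves (b).

Write $b_{>s}$ for the restriction of $b$ to the indices greater than $s$. For $b\ge0$ define
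$$P(b)(l)=\min\{b(l),2\}\,\chi(2-\|b_{>l}\|).$$
If $l_0$ is the first index with $\|b_{>l_0}\|<2$, then $(\min\{b(l),2\})_{l\ge l_0}$ has norm at most $3$. It follows that $\|P(b)\|\le3$ and that $P$ is $7$-Lipschitz. By \eqref{tail}, $P(b)(l)=\min\{b(l),2\}$ for $l>t(b)$.

For $b\in B'$ let $\kappa=2(\eps\|b\|-1)^+\le4\eps$, and let $\Pi b$ be the radial projection of $b+\kappa P(b)$ onto the ball of radius $1/\eps$. The radial projection is nonexpansive in $\ell_2$, so $\Pi$ is a $(1+c\eps)$-Lipschitz retraction. Since $\eps\|b+\kappa P(b)\|\le1+\kappa$ and $b\ge P(b)$, we have $\Pi b\ge P(b)$. Thus (c) follows from (b).

Finally, extend $b\in B$ by the coordinate $b(0)=1$, and apply $P$ to the sequence $(4b(l))_{l\ge0}$. Looking at the first $l\ge0$ with $4\|b_{>l}\|\le1$, we see that the result has norm at least $1$. Its normalization $\nu(b)$ is therefore $c$-Lipschitz. If $l+3<t(b)$, the defining equation gives $\|(b+a)_{>t(b)}\|^2\ge7/8$, while $\|a_{>t(b)}\|\le1/8$. So $\|b_{>l}\|\ge1/2$ and $\nu_l(b)=0$.
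\end{proof}

We can now define $Y$. The construction depends on positive numbers $\rho_0,\rho_1,\dots$ with $\rho_0\le\eps/2$ and $\rho_{j+1}\le\rho_j/2$, which will be chosen in Proposition \ref{into}. Put
$$r_j=\rho_j^2,\qquad n_j=4\lceil\exp(\rho_j^{-4})\rceil,$$
so that $\sum r_j\le\eps^2$. On $\Delta_{n_j}$ let $\Phi_j=(H-\min H)/(\max H-\min H)$. By \eqref{range}, the denominator is at least $\rho_j^{-4}$. The product $Z=B\times\prod_{j\ge0}\Delta_{n_j}$, whose points we write as $y=(b,(m_j))$, is complete and bounded for the metric
$$d(y,y')=\Big(\|b-b'\|^2+\sum_jr_j^2|m_j-m_j'|^2\Big)^{1/2}.$$
With $\omega$ as in the last proof, let $\omega_j(b)=\omega(t(b)-j+1)$ and
$$\Psi(y)=\sum_{j\ge0}\omega_j(b)^2\,\Phi_j(m_j)-2^{-t(b)},\qquad Y=\{y\in Z:\Psi(y)\ge0\}.$$
The sum is locally finite, so $Y$ is closed. Observe that
\begin{equation}\label{vertex}
\text{if $m_j=e$ for some $j\le t(b)$, then $y\in Y$.}
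\end{equation}
Averaging points of $Y$ makes the vectors $m_j$ flatter. The mapping $R$ will keep this loss very small and compensate for it by increasing $t(b)$.

To define $J$ we need a mesh which becomes finer as $t$ grows. For $s\ge0$ let $\delta(s)=\int_s^\infty2^{-u-1}f(u)\,du$, where $f(u)=r_{j+1}/n_j$ with $j=\lfloor u\rfloor+4$. Then $\delta$ is positive and decreasing, $\delta\circ t$ is $c$-Lipschitz by Lemma \ref{clock}(a), and
\begin{equation}\label{mesh}
\delta(s+1)\le\delta(s)/2,\qquad\delta(s)\le r_{j+1}/n_j\quad\text{if }s\ge j-4.
\end{equation}
Write $G^{j,l}=G_{\delta(l+3)/(2n_j)}$.

Let $\pi(y)=(b,(r_jm_j)_j)$. With Euclidean norms on all factors, $\pi$ is a nonexpansive mapping of $Z$ into a separable Hilbert space. Since the Gaussian kernel is positive definite \cite{Sch}, there is a mapping $\Gamma$ of this space into the unit sphere of $\ell_2$ with $\langle\Gamma u,\Gamma v\rangle=\exp(-\|u-v\|^2/2)$. This mapping is also nonexpansive.

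For $y\in Y$, let $J(y)$ be the vector with the following components:
\begin{enumerate}
\item[(J1)] $G_{\delta(l)}(b(l))$, for $l\ge1$;
\item[(J2)] $r_j\nu_l(b)\,G^{j,l}(m_j)$, for $j,l\ge0$;
\item[(J3)] $\eps\,\nu(b)$;
\item[(J4)] $\eps r_j\,G_{r_{j+1}/n_j}(m_j)$, for $j\ge0$;
\item[(J5)] $\eps2^{-j}\rho_j\,\Gamma(\pi(y)/\rho_j)$, for $j\ge0$.
\end{enumerate}
Each component in (J1), (J2) and (J4) ranges in a space of step functions isometric to some $\ell_1^n$. The others range in $\ell_2$. The $\ell_2$-sum of all these spaces embeds linearly and isometrically in $\mathcal D$, so we may regard $J$ as a mapping into $\mathcal D$.

Every $F\in\conv J(Y)$ has the form $\E J(y)$ for a random point $y\in Y$. The following quantities depend only on $F$:
\begin{gather*}
\sigma=\min\{1,\dist(F,J(Y))\},\qquad\bar\nu=\E\nu(b),\\
\hat b(l)=U_{\delta(l)}\big(\E G_{\delta(l)}(b(l))\big),\qquad b'=\Pi(\hat b+\eps\sigma a),\\
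F^j=\sum_{l\ge0}\bar\nu_l\,\E\big[\nu_l(b)G^{j,l}(m_j)\big]+(1-\|\bar\nu\|^2)\,G_0(e).
\end{gather*}
Here $\hat b+\eps\sigma a\in B'$, because $0\le\hat b\le(1+\eps)\E b$. The vector $F^j$ consists of $n_j$ profiles of total mass $1$. Applying $L$ coordinatewise, we put
\begin{gather*}
x_j=L_{\delta(t(b'))/n_j}F^j,\qquad\beta_j=1-|x_j|,\qquad z_j=A(x_j,\beta_j),\\
s_j=\chi(\eps\sigma/r_j-1),\qquad m_j'=(1-s_j)z_j+s_je,
\end{gather*}
and finally $R(F)=(b',(m_j'))\in Z$.

\begin{prop}\label{lip}
The mappings $J$ and $R$ are $(1+c\eps)$-Lipschitz, and the mappings $F\mapsto\hat b$ and $F\mapsto r_jx_j\in\ell_1^{n_j}$ are $c$-Lipschitz. If $F=J(y)$, then $\hat b=b$, $x_j=m_j$ and $R(F)=y$.
\end{prop}

\begin{proof}
If the unit vector $\nu(b)$ is held fixed, then (J1) and (J2) together define an isometry, by \eqref{G}. The variation of $\nu$ in (J2), and the components (J3)--(J5), add at most $c\eps$ to the Lipschitz constant of $J$.

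Let $F,\tilde F\in\conv J(Y)$ and $h=\|F-\tilde F\|$. Let $h_*$ be the norm of the part (J1) of $F-\tilde F$, and let $h_j$ be the norm of its part (J2) with first index $j$. Thus $h_*^2+\sum h_j^2\le h^2$. Lemmas \ref{profile}(b) and \ref{clock}(c) show that $\hat b$ and $b'$ change by at most $h_*+c\eps h$. The vector $\bar\nu$ changes by at most $h/\eps$, so the Cauchy--Schwarz inequality gives
$$r_j\|F^j-\tilde F^j\|_1\le h_j+3r_jh/\eps.$$
Since $\beta_j$ is the sum of the coordinates of $N_{\delta(t(b'))/n_j}F^j$, Lemma \ref{profile}(b) yields
$$r_j\big(|x_j-\tilde x_j|+|\beta_j-\tilde\beta_j|\big)\le(1+2\eps)h_j+cr_jh/\eps.$$
By \eqref{A}, $r_j|z_j-\tilde z_j|\le(1+c\eps)h_j+cr_jh/\eps$. The intervals $[r_j/\eps,2r_j/\eps]$ are disjoint, so $\sum r_j|s_j-\tilde s_j|\le\eps h$. As $\sum r_j\le\eps^2$, we get $d(R(F),R(\tilde F))\le(1+c\eps)h$.

If $F=J(y)$, then $\sigma=0$, and $b'=\hat b=b$ by Lemma \ref{profile}(a). Moreover $F^j=\sum_l\nu_l(b)^2G^{j,l}(m_j)$, and only indices with $l+3\ge t(b)$ occur in this sum. So each profile in $F^j$ passes from $1$ to $0$ within an interval of length $\delta(t(b))/n_j$. Lemma \ref{profile}(a) gives $x_j=m_j$, and hence $m_j'=m_j$.
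\end{proof}

\begin{prop}\label{into}
The numbers $\rho_j$ can be chosen so that $R(\conv J(Y))\subset Y$.
\end{prop}

\begin{proof}
Let $F=\E J(y)$ and $t'=t(b')$. If $\sigma=0$, then $R(F)\in Y$ by Proposition \ref{lip}, because $Y$ is closed. If $\sigma\ge2r_0/\eps$, then $m_0'=e$ and \eqref{vertex} applies. Otherwise let $j_0$ be the largest index with $\sigma<2r_{j_0}/\eps$. Then $m_j'=e$ for all $j>j_0$, so by \eqref{vertex} we may assume $t'<j_0+1$. Put $i=\min\{j_0,\lceil t'\rceil+2\}$ and $\rho=\rho_i$. Then
$$i-3<t'<i+1,\qquad0<\sigma<2\rho^2/\eps,$$
and one of the following two cases occurs.

\textbf{Case 1:} $i<j_0$. Then $t'\le i-2$.

\textbf{Case 2:} $i=j_0$. Then $\sigma\ge r_{i+1}$, and $m_j'=e$ for all $j>i$.

Below, $K$ denotes positive constants which depend only on $\eps$, $i$ and $\rho_0,\dots,\rho_{i-1}$. In particular, they do not depend on $F$, on $\rho_j$ for $j\ge i$, or on the function $\delta$. We shall require finitely many times that $K\rho$ be small. These requirements determine the recursive choice of $\rho_i$.

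\textbf{Step 1.} (Localization). Choose $y^*=(b^*,(m_j^*))\in Y$ with $\|F-J(y^*)\|\le2\sigma$. Proposition \ref{lip} and (J3) give
\begin{equation}\label{near}
\|\hat b-b^*\|,\ \|b'-b^*\|,\ \|\bar\nu-\nu(b^*)\|,\ r_j|x_j-m_j^*|\ \le K\sigma\qquad(j\ge0).
\end{equation}
Let $V\subset\ell_2$ be the closed ball with center $b^*$ and radius $2\rho$. For small $\rho$ it contains $b'$, and $|t-t'|\le1/2$ on $V$ by Lemma \ref{clock}(a). Thus $i-4<t<i+2$ on $V$. The functions $t$, $2^{-t}$, $\omega_j$ and $\omega_j^2$, and their gradients, are $K$-Lipschitz on $V$. Call $j$ \emph{active} if $\omega_j$ does not vanish identically on $V$. Active indices satisfy $j\le i+2$, and in Case 1 they satisfy $j<i$.

Let $D=\|\pi(y)-\pi(y^*)\|$. Taking the scalar product of the $i$-th component in (J5) with $\Gamma(\pi(y^*)/\rho)$, we get
$$\E\min\{1,D^2/\rho^2\}\le3\,\E\big(1-\exp(-D^2/(2\rho^2))\big)\le K\sigma/\rho.$$
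In Case 1 let $E$ be the event $\{D\le\rho\}$. In Case 2, (J4) and \eqref{G} give
$$\E|m_i-m_i^*|\le2\sigma/(\eps r_i)+2r_{i+1}\le K\sigma/\rho^2,$$
and we let $E=\{D\le\rho,\ |m_i-m_i^*|\le\sigma/\rho^3\}$.

Write $\PP_0$, $\E_0$ and $\Var_0$ for probability, expectation and variance conditioned on $E$. Put $\vartheta=1-\PP(E)$ and $\bar\delta=r_{i+1}/n_i$. In both cases
\begin{equation}\label{event}
\vartheta\le K\rho,\qquad\bar\delta\vartheta\le K\rho\sigma,\qquad\E_0D^2\le K\rho\sigma.
\end{equation}
For the middle inequality, use $\vartheta\le K\sigma/\rho$ and $\bar\delta\le\rho^2$ in Case 1, and $\bar\delta\le\sigma$ in Case 2. By \eqref{mesh}, $\delta(s)\le\bar\delta$ whenever $s\ge\max\{0,i-4\}$.

\textbf{Step 2.} (The gain in $t$). Let $\bar b=\E_0b$. Lemma \ref{profile}(c), with $p=1_E/\PP(E)$, gives $\hat b(l)\ge\bar b(l)-\delta(l)\vartheta$. Let $v(l)=\delta(l)\vartheta$ for $l\ge\max\{1,i-4\}$, and $v(l)=0$ otherwise. By \eqref{mesh} and \eqref{event}, $\|v\|\le2\bar\delta\vartheta\le K\rho\sigma$. All the points in the next formula lie in $V$, where $t>i-4$. So Lemma \ref{clock} yields
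\begin{align*}
t'\ge t(\hat b+\eps\sigma a)&\ge t(\hat b+v+\eps\sigma a)-K\rho\sigma\\
&\ge t(\bar b+\eps\sigma a)-K\rho\sigma\ge t(\bar b)+\sigma/K-K\rho\sigma.
\end{align*}
For small $\rho$ we conclude that
\begin{equation}\label{gain}
2^{-t'}\le2^{-t(\bar b)}-\sigma/K,\qquad\omega_j(b')\ge\omega_j(\bar b)\quad(j\ge0).
\end{equation}

\textbf{Step 3.} (Upper bounds for $x_j$). Put $\zeta=\langle\bar\nu,\nu(b)\rangle\in[0,1]$. Then $\E\zeta=\|\bar\nu\|^2$, and $\zeta\ge1-K\rho$ on $E$. Let $\mathbb Q$ be the probability measure consisting of $\zeta\PP$ and one additional atom of mass $1-\|\bar\nu\|^2$. The vector $F^j$ is the $\mathbb Q$-expectation of a random vector of profiles. This random vector is $G_0(e)$ at the additional atom, and elsewhere it is $\zeta^{-1}\sum_l\bar\nu_l\nu_l(b)G^{j,l}(m_j)$, whose vector of masses is $m_j$.

If $p\le1+\eps/2$ is a $\PP_0$-density, then $p\PP_0$ has the $\mathbb Q$-density $\tilde p=p1_E/(\zeta(1-\vartheta))$. For small $\rho$ we have $\tilde p\le1+\eps$. Since $\delta(t')\le\bar\delta$, Lemma \ref{profile}(c) gives
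\begin{equation}\label{allp}
x_j(\alpha)\le\E_0[p\,m_j(\alpha)]+\bar\delta/n_j.
\end{equation}
If $p=1$, the $\mathbb Q$-expectation of $(\tilde p-1)^+$ equals $1-\mathbb Q(E)$. This is at most $\vartheta+1-\|\bar\nu\|^2\le\vartheta+K\sigma$. So the same lemma and \eqref{event} give
\begin{equation}\label{onep}
x_j(\alpha)\le\E_0m_j(\alpha)+K\rho\sigma/n_j.
\end{equation}

\textbf{Step 4.} (The loss in $\Phi_j$). Let $\phi_j$ be the random variable $\Phi_j(m_j)\in[0,1]$. Then $p_j=1+\frac\eps8(\phi_j-\E_0\phi_j)$ is a $\PP_0$-density. We claim that, for every active $j$,
\begin{equation}\label{loss}
\Phi_j(m_j')+K\rho\sigma\ge\E_0[p_j\phi_j]=\E_0\phi_j+\frac\eps8\Var_0\phi_j.
\end{equation}

Suppose first that $j<i$. Then $s_j=0$, and $K$ is allowed to depend on $r_j$ and $n_j$. By \eqref{event}, both $\E_0\|m_j-\E_0m_j\|^2$ and $\Var_0\phi_j$ are at most $K\rho\sigma$. By \eqref{near}, $\beta_j\le|x_j-m_j^*|\le K\sigma$. So \eqref{loss} follows from \eqref{onep} and Lemma \ref{entropy}(a).

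Active indices $j\ge i$ occur only in Case 2. For $j>i$ we have $\Phi_j(m_j')=1$, and \eqref{loss} is clear. For $j=i$ we apply Lemma \ref{entropy}(b) under the probability $p_i\PP_0$, with $\varrho=K\sigma/\rho^3$ and $\eta=\bar\delta$. Its first assumption follows from \eqref{near} and the definition of $E$. The second follows from \eqref{allp}, since $(1+\eps/8)(1+\eps/4)\le1+\eps/2$. As $n_i\bar\delta=r_{i+1}\le\sigma$, we get
$$H(z_i)\ge\E_0[p_iH(m_i)]-K\sigma/\rho^3.$$
If $m_i'\ne z_i$, then $\sigma>r_i=\rho^2$, so $1\le\sigma/\rho^3$. By Lemma \ref{entropy}(c), the last estimate therefore also holds with $m_i'$ in place of $z_i$. Dividing by $\max H-\min H\ge\rho^{-4}$ proves \eqref{loss}.

\textbf{Step 5.} (Comparing the gain and the loss). By \eqref{event}, $\E_0\|b-\bar b\|^2\le K\rho\sigma$. Put $\bar\omega_j=\omega_j(\bar b)$. Taylor's formula at $\bar b$ gives
$$\E_02^{-t(b)}\ge2^{-t(\bar b)}-K\rho\sigma,\qquad\E_0\omega_j(b)^2\le\bar\omega_j^2+K\rho\sigma.$$
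With $u=\omega_j(b)-\bar\omega_j$ and $w=\phi_j-\E_0\phi_j\in[-1,1]$, we have
$$(\omega_j(b)^2-\bar\omega_j^2)\,w\le2\bar\omega_j|u||w|+u^2\le\frac\eps8\,\bar\omega_j^2w^2+\Big(1+\frac8\eps\Big)u^2,$$
and $\E_0u^2\le K\rho\sigma$. Hence, by \eqref{loss} and \eqref{gain}, every active $j$ satisfies
$$\E_0[\omega_j(b)^2\phi_j]\le\bar\omega_j^2\Big(\E_0\phi_j+\frac\eps8\Var_0\phi_j\Big)+K\rho\sigma\le\omega_j(b')^2\Phi_j(m_j')+K\rho\sigma.$$
There are at most $i+3$ active indices. Summing over them and using \eqref{gain} once more, we obtain
$$\Psi(R(F))\ge\E_0\Psi(y)+\sigma/K-K\rho\sigma.$$
Since $\Psi(y)\ge0$, the right-hand side is nonnegative for small $\rho$. Thus $R(F)\in Y$.
\end{proof}

The two propositions together give our main result.

\begin{thm}\label{thm}
For every $k>1$ there are a nonempty weakly compact convex set $C\subset\mathcal D$ and a uniformly $k$-Lipschitzian mapping $T:C\to C$ without fixed points, all of whose orbits are relatively norm compact. In particular,
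$$\gamma(\mathcal D)=1.$$
\end{thm}

\begin{proof}
The set $Y$ is nonempty by \eqref{vertex}. Let $C$ be the closed convex hull of $J(Y)$. It is bounded, hence weakly compact. As $Y$ is complete, $R$ extends to a $(1+c\eps)$-Lipschitz mapping $R:C\to Y$.

Let $S:Z\to Z$ keep $b$ fixed and permute the coordinates of each $m_j$ cyclically. This isometry preserves $\Psi$, so $S(Y)=Y$. If $Sy=y$, then every $m_j$ is uniform and $\Psi(y)=-2^{-t(b)}<0$. Thus $S$ has no fixed point in $Y$.

Put $T=JSR$. Since $RJ$ is the identity, $T^N=JS^NR$ is $(1+c\eps)^2$-Lipschitz for every $N\ge1$, and we may choose $\eps$ with $(1+c\eps)^2\le k$. If $TF=F$, then $SR(F)=R(F)$, which is impossible. Finally, each orbit of $S$ lies in a compact set $\{b\}\times\prod_j\Delta_{n_j}$.
\end{proof}

\begin{cor}
Let $X=(\sum_nE_n)_{\ell_2}$. Suppose that, for all $m\ge1$ and $\eta>0$, infinitely many of the Banach spaces $E_n$ contain a $(1+\eta)$-isomorphic copy of $\ell_1^m$. Then $\gamma(X)=1$.
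\end{cor}

\begin{proof}
For every $\eta>0$, the space $X$ contains a $(1+\eta)$-isomorphic copy of $\mathcal D$. Transfer the mapping of Theorem \ref{thm} to this copy.
\end{proof}

The corollary applies to $E_n=\ell_\infty^n$, and to the uniformly convex spaces $E_n=\ell_{1+1/n}$. Lemma \ref{clock} relies on the Hilbert norm, and our method does not decide the analogous question for weak$^*$ compact convex subsets of $\ell_1=c_0^*$.

\section{Approximate fixed points: the case of $L_1$}\label{afp}

In $L_1$ no discretization is needed, and the mass removed by $L_0$ can be put on nearly unoccupied coordinates. This allows us to work with a single period $n$, and to bound the displacement from below.

Fix an integer $n$ with $\log n\ge16/\eps^2$. With $\psi(u)=u\log u$, the entropy of $v\in\RR^n_+$ is
$$h(v)=\psi(|v|)-\sum_{\alpha=1}^n\psi(v(\alpha)).$$
It is nonnegative, positively homogeneous and nondecreasing in each coordinate. The usual bound for the entropy of a mixture gives
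\begin{equation}\label{mix}
h(v+se)\le h(v)+(|v|+s)\log2\qquad(s\ge0).
\end{equation}
For a sequence $m=(m_i)_{i\ge0}$ in $\RR^n_+$, put $|m|=\sum|m_i|$ and $h(m)=\sum h(m_i)$. In this section we let
$$Y=\Big\{m:\ |m|=1,\ h(m)\le\frac12\log n\Big\},\qquad J(m)=(G_0(m_i))_{i\ge0}.$$
The set $Y$ is nonempty, and it is closed in the $\ell_1$-norm by Fatou's lemma. The mapping $J$ is an isometry of $Y$ into a countable $\ell_1$-sum of copies of $L_1(0,\infty)$, which we identify with $L_1$.

\begin{prop}\label{retr}
There is a $(1+c\eps)$-Lipschitz mapping $R:\conv J(Y)\to Y$ such that $RJ$ is the identity.
\end{prop}

\begin{proof}
Let $F=\E J(m)$, where $m$ is a random point of $Y$. Put
$$\sigma=\dist(F,J(Y))\le2,\qquad x=L_0F,\qquad z=(1-\eps\sigma)x,\qquad\beta=1-|z|,$$
where $L_0$ acts coordinatewise. Let $\tau_{-1}=\infty$ and $\tau_i=\eps\sum_{l\ge i}|z_l|$ for $i\ge0$. Let $s_i$ be the length of $[\tau_i,\tau_{i-1})\cap[0,\beta]$. Then $\sum s_i=\beta$, and we define
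$$R(F)=(z_i+s_ie)_{i\ge0}.$$
Clearly $|R(F)|=1$, and $RJ$ is the identity by Lemma \ref{profile}(a).

\textbf{Step 1.} (The Lipschitz constant). By Lemma \ref{profile}(b), the mapping $F\mapsto(x,1-|x|)$ is $(1+2\eps)$-Lipschitz for the $\ell_1$-norm. Hence $F\mapsto(z,\beta)$ is $(1+4\eps)$-Lipschitz. For fixed $z$, the numbers $s_i$ are nondecreasing in $\beta$ and have sum $\beta$. For fixed $\beta$, increasing one of the numbers $|z_l|$ by $u$ increases $s_{l+1}$ by at most $\eps u$ and increases no other $s_i$. Changing one term at a time and passing to the limit, we see that $(s_i)$ is $2\eps$-Lipschitz in $z$. So $R$ is $(1+c\eps)$-Lipschitz.

\textbf{Step 2.} (The entropy). If $\sigma=0$, then $F\in J(Y)$ and there is nothing to prove. Otherwise, by \eqref{G}, there is $m^*\in Y$ with
$$\E|m-m^*|=\|F-J(m^*)\|\le2\sigma.$$
Step 1 gives $\beta\le3\sigma$. Apply Lemma \ref{trunc} to each coordinate of $m$. Let $\check m\le m$ be the truncated sequence and let $v=\E\check m$. By Lemma \ref{profile}(c), $x\le v$. Jensen's inequality gives $\psi(|v_i|)\le\E\psi(|\check m_i|)$. Together with Lemma \ref{trunc}, this yields
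$$h(x)\le h(v)\le\E h(\check m)+\frac2\eps\,\E|m-m^*|\le\frac12\log n+\frac{4\sigma}\eps.$$
If $s_i>0$, then $\tau_i<\beta$. So the vectors $z_i$ with $s_i>0$ have total mass at most $\beta/\eps$. By \eqref{mix} and the choice of $n$,
$$h(R(F))\le(1-\eps\sigma)h(x)+\frac\beta\eps+\beta\le\frac{1-\eps\sigma}2\log n+\frac{8\sigma}\eps\le\frac12\log n.$$
Thus $R(F)\in Y$.
\end{proof}

\begin{thm}
For every $k>1$ there are a nonempty bounded closed convex set $C\subset L_1$, an integer $n\ge2$ and a uniformly $k$-Lipschitzian mapping $T:C\to C$ such that $T^{n+1}=T$ and
$$\inf_{F\in C}\|F-TF\|>0.$$
\end{thm}

\begin{proof}
Choose $\eps$ so that the mapping $R$ of Proposition \ref{retr} is $k$-Lipschitz, and extend $R$ by continuity to $C=\overline{\conv}\,J(Y)$. Let $S:Y\to Y$ permute the coordinates of each $m_i$ cyclically, and put $T=JSR$. Then $T^N=JS^NR$, so $T$ is uniformly $k$-Lipschitzian and $T^{n+1}=T$.

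For $m\in Y$ let $\bar m=\frac1n\sum_{l<n}S^lm$. Using $\log u\le u-1$ and $m\le n\bar m$, we get
$$\frac12\log n\le\log n-h(m)=\sum_{i,\alpha}m_i(\alpha)\log\frac{m_i(\alpha)}{\bar m_i(\alpha)}\le n|m-\bar m|\le n^2|m-Sm|.$$
Taking $m=SR(F)$, we conclude that $k\|F-TF\|\ge\|TF-T^2F\|\ge n^{-2}$ for every $F\in C$.
\end{proof}

\end{document}
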